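\documentclass[a4paper]{amsart}

\usepackage[english]{babel}
\usepackage{amssymb,amsthm,amsmath,array}

\theoremstyle{plain}
\newtheorem*{conj}{Conjecture}
\newtheorem{thm}{Theorem}
\newtheorem*{coro}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{eg}{Example}

\DeclareMathOperator{\HH}{\mathsf{H}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rk}{rk}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}

\title[Toric complete intersections and Dubrovin's conjecture]{Dubrovin's
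  conjecture for complete intersections\\of ample divisors in toric
  varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
  We prove Dubrovin's conjecture on the semisimplicity of Quantum
  Cohomology for every smooth complete intersection of ample divisors
  in a smooth projective toric variety, in any dimension and
  codimension. Generic semisimplicity and the existence of a complete
  exceptional set are both shown to be equivalent to the absence of
  interior lattice points in certain Minkowski sums of the Newton
  polytopes. We classify the complete intersections with this
  property; they are all rational. For hypersurfaces this amounts to a
  classification of the smooth lattice $n$-polytopes of codegree at
  least $(n+1)/2$.
\end{abstract}

\maketitle

\begingroup
\parindent 0pt
\parskip 5pt

\section*{Introduction}

We work over $\CC$. Let $Y$ be a smooth projective toric variety of
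dimension $n$, and let $L_1,\dots,L_c$ be ample divisors on $Y$, with
polytopes $\Delta_1,\dots,\Delta_c$ and $1\leq c<n$. By an {\em ample
  toric complete intersection} we mean the zero scheme $X\subset Y$ of
sections $f_j\in\HH^0(Y,L_j)$, assumed to be smooth of dimension
$m=n-c$. It is connected. The sections need not be general, and
neither $X$ nor $Y$ is required to be Fano. We put
$$e=\Big\lfloor\frac{m-1}{2}\Big\rfloor\ ,\qquad k=c+e\ .$$

The main result of this paper determines which of these varieties have
semisimple Quantum Cohomology and which have a complete exceptional
set.

\begin{thm}\label{thm:main}
  For an ample toric complete intersection $X$ the following
  conditions are equivalent:
  \begin{itemize}
  \item[(a)] the even big Quantum Cohomology ring of $X$ is
    generically semisimple;
  \item[(b)] the bounded derived category of coherent sheaves on $X$
    has a complete exceptional set;
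  \item[(c)] $h^{p,q}(X)=0$ whenever $p\neq q$;
  \item[(d)] for all $j_1,\dots,j_e\in\{1,\dots,c\}$, not necessarily
    distinct, the polytope
    $$\Delta_1+\dots+\Delta_c+\Delta_{j_1}+\dots+\Delta_{j_e}$$
    has no interior lattice point.
  \end{itemize}
  If they hold, then $X$ is rational.
\end{thm}

The core of the proof is a classification. In section~\ref{sect:rays}
we define a {\em reduction} of $(Y;L_1,\dots,L_c)$: it is obtained by
finitely many (possibly no) smooth blow-downs and standard flips of a
prescribed numerical type, with pairwise disjoint exceptional loci.

\begin{thm}\label{thm:class}
  Condition {\rm(d)} holds if and only if $(Y;L_1,\dots,L_c)$ has a
  reduction which belongs to one of the six types of
  table~\ref{tab:types}.
\end{thm}

For $c=1$, Theorem~\ref{thm:class} describes all the smooth lattice
polytopes $\Delta$ of dimension $n\geq2$ such that
$\lfloor n/2\rfloor\Delta$ has no interior lattice point, that is,
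those of codegree at least $(n+1)/2$.

Our motivation is the following conjecture, which we state without the
Fano condition, as proposed by Bayer \cite{bayer}.

\begin{conj}[Dubrovin, \cite{dubrovin}~4.2.2~(1); \cite{bayer-manin}]
  A smooth projective variety has generically semisimple even Quantum
  Cohomology if and only if its derived category has a complete
  exceptional set.
\end{conj}

Ciolli \cite{ciolli} verified it for 36 families of Fano threefolds,
and showed that a Fano threefold satisfying (c) always has a complete
exceptional set. Theorem~\ref{thm:main} says that on ample toric
complete intersections the Hodge numbers govern both sides of the
conjecture, in every dimension.

\begin{coro}
  Dubrovin's conjecture holds for all ample toric complete
  intersections.
\end{coro}

Condition (d) is extracted from the Hodge numbers by means of the next
proposition, in which the ambient variety is arbitrary.

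\begin{prop}\label{prop:hodge}
  Let $L$ be a very ample divisor on a smooth projective variety $W$
  of dimension $N$, and suppose that $\HH^0(W,K_W+dL)\neq0$ for some
  integer $d$ with $1\leq d\leq N/2$. Then every smooth $D\in|L|$ has
  $h^{p,q}(D)\neq0$ for some $p>q$ with $p+q=N-1$.
\end{prop}

We do not settle Dubrovin's conjecture for arbitrary varieties, and we
do not treat its quantitative part concerning Stokes matrices. Our
method depends on the implication from (c) to (a) and (b). This
implication is already false for complete intersections of base point
free divisors; see the remark at the end of
section~\ref{sect:exceptional}.

\section{Quantum Cohomology}\label{sect:qh}

Let $V$ be a connected smooth projective variety, and let $\tau$ be a
variable point of $\HH^{\rm ev}(V,\CC)$. The {\em big quantum product}
on $\HH^{\rm ev}(V,\CC)$ is defined in terms of the genus-zero
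Gromov-Witten invariants $I_\beta$ by
$$\int_V(\alpha_1*\alpha_2)\cup\alpha_3=\sum_\beta\sum_{r\geq0}
\frac{Q^\beta}{r!}\,
I_\beta(\alpha_1,\alpha_2,\alpha_3,\underbrace{\tau,\dots,\tau}_r)\ ,$$
where $\beta$ runs over the effective classes in $\HH_2(V,\ZZ)$ modulo
torsion. By the Divisor and Grading axioms, the structure constants
belong to the integral domain $R_V$ of series
\begin{equation}\label{eq:series}
  \sum_\beta Q^\beta\exp(\tau.\beta)\,P_\beta(\tau)\ ,
  \qquad P_\beta\ \text{a polynomial}.
\end{equation}

\begin{defi}
  The {\em defect} $\nu(V)$ is the corank, over the fraction field of
  $R_V$, of the trace form of this algebra. We extend $\nu$ additively
  to disconnected varieties. The even Quantum Cohomology of $V$ is
  {\em generically semisimple} if $\nu(V)=0$.
\end{defi}

We will not compute any Gromov-Witten invariant. We rely instead on
the following decomposition theorem.

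\begin{thm}[Iritani \cite{iritani-blowups}; Iritani and Koto
  \cite{iritani-koto}]\label{thm:iritani}
  Let $W$ be either the blow-up of $V$ along a smooth connected
  subvariety $Z$ of codimension $r\geq2$, or the projectivization of a
  vector bundle of rank $r\geq2$ on $V$. Let $(V_1,\dots,V_r)$ be
  $(V,Z,\dots,Z)$ in the first case and $(V,\dots,V)$ in the second.
  Extend the Novikov rings to a common ring, whose coefficients are
  Laurent series in a fractional power of the variable of a line in a
  fiber. Then there is an invertible formal change of variables
  between $\HH^*(W)$ and $\bigoplus_i\HH^*(V_i)$, preserving parity,
  under which the big Quantum Cohomology ring of $W$ is isomorphic to
  the product of those of the $V_i$.
\end{thm}

It follows that
\begin{equation}\label{eq:additive}
  \nu(W)=\nu(V_1)+\dots+\nu(V_r)\ .
\end{equation}
To check this, one must see that the substitutions in the theorem do
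not annihilate a nonzero minor of a trace form. They translate $\tau$
and send each $Q^\beta$ to a monomial, and only finitely many $\beta$
contribute to any given monomial in the remaining Novikov variables.
The functions $\exp(\tau.\beta)$ are linearly independent over the
polynomials, so a nonzero series \eqref{eq:series} stays nonzero.

Let $\LL$ be the class of the affine line in the Grothendieck ring of
varieties. The next statement is a simple instance of the theory of
atoms of Katzarkov, Kontsevich, Pantev and Yu \cite{kkpy}.

\begin{prop}\label{prop:criterion}
  If $\LL^i[V]\in\ZZ[\LL]$ for some $i\geq0$, then $\nu(V)=0$.
\end{prop}
\begin{proof}
  Let $W$ be the blow-up of a smooth projective variety $U$ along a
  smooth center $Z$, with exceptional divisor $E$. By
  \eqref{eq:additive} we have $\nu(W)-\nu(E)=\nu(U)-\nu(Z)$. These
  relations present the Grothendieck group of varieties
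  \cite{bittner}, so $\nu$ extends to a homomorphism from this group
  to $\ZZ$. Since $\nu(U\times\PP^1)=2\nu(U)$, the extension is
  invariant under multiplication by $\LL$. It vanishes on a point,
  hence on $\ZZ[\LL]$.
\end{proof}

\section{Existing results}

Condition (c) of Theorem~\ref{thm:main} is necessary for both (a) and
(b) on any smooth projective variety. For (a) this is the theorem of
Hertling, Manin and Teleman \cite{hmt}. For (b) it follows from the
Hochschild--Kostant--Rosenberg theorem and the additivity of
Hochschild homology \cite{kuznetsov-hh}, which also show that a
complete exceptional set has length $\sum_qh^{q,q}$.

Both (a) and (b) hold for smooth projective toric varieties, by
Iritani \cite{iritani-toric} and Kawamata \cite{kawamata}. They hold
for all flag varieties, by Li, Liu, Yu and Zhang \cite{llyz} and by
Samokhin and van der Kallen \cite{svdk}. In $\PP^n$, the nonlinear
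complete intersections satisfying (c) are quadrics, cubic surfaces and
even-dimensional intersections of two quadrics \cite{rapoport}.
Semisimplicity for the last of these is due to Hu \cite{hu}. The
corresponding classification of smooth Fano weighted complete
intersections is due to Przyjalkowski and Shramov \cite{ps}.

The rationality assertion in Theorem~\ref{thm:main} is a case of a
conjecture of Orlov. That conjecture is false in general: Lin, Zhang
and Zhang \cite{lzz} have constructed stably irrational fourfolds with
complete exceptional sets.

The relation between Hodge numbers and interior lattice points goes
back to Danilov and Khovanski\u{\i} \cite{dk}. Smooth polytopes of
codegree at least $(n+3)/2$ were classified by Dickenstein and Nill
\cite{dn}, following work of Dickenstein, Di Rocco and Piene
\cite{ddp}. Araujo and Mons\^ores \cite{am} reached the bound
$(n+1)/2$ under the additional hypothesis of $\mathbb{Q}$-normality.
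Theorem~\ref{thm:class} removes this hypothesis and allows several
polytopes. Our reductions are modelled on those of classical
adjunction theory \cite{bs}.

\section{Extremal rays of a toric variety}\label{sect:rays}

We keep the notation of the introduction. Since $m\leq2e+2$, we have
\begin{equation}\label{eq:dim}
  n\leq 2k+2-c\leq 2k+1\ .
\end{equation}
A divisor will be called {\em admissible} if it has the form
$$H=L_1+\dots+L_c+L_{j_1}+\dots+L_{j_e}\ ;$$
it is a sum of $k$ of the $L_j$. Sections of $K_Y+H$ correspond to
interior lattice points of the polytope of $H$, so condition (d) reads
\begin{equation}\label{eq:V}
  \HH^0(Y,K_Y+H)=0\qquad\text{for every admissible }H\ .
\end{equation}
In this section the $L_j$ are allowed to be arbitrary divisors, since
our modifications need not preserve ampleness.

We recall the description of extremal rays of a smooth projective
toric variety \cite{reid,casagrande}. Each extremal ray is given by a
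relation
\begin{equation}\label{eq:relation}
  x_0+\dots+x_s=a_1y_1+\dots+a_ty_t
\end{equation}
between distinct primitive generators of the fan, with $t\geq0$ and
positive integers $a_h$. Its locus $E$ is the intersection of the
invariant divisors $D_{y_h}$. It is a $\PP^s$-bundle over a smooth
projective toric variety $B$ of dimension $b=n-s-t$, and the ray is
spanned by a line $C$ in a fiber. One has $D_{x_i}.C=1$ and
$D_{y_h}.C=-a_h$, while the other invariant divisors have degree zero
on $C$. The ray is {\em birational} if $t\geq1$; otherwise $E=Y$. We
put
$$A=a_1+\dots+a_t\ ,\qquad\ell_j=L_j.C\ ,$$
so that $-K_Y.C=s+1-A$.

\begin{defi}
  An extremal ray is {\em long} if $(K_Y+H).C<0$, that is,
  \begin{equation}\label{eq:long}
    s\geq H.C+A\ ,
  \end{equation}
  for some admissible $H$. It is {\em elementary} if it is long and
  birational and all the $a_h$ and $\ell_j$ are equal to $1$. In this
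  case $s\geq k+t$.
\end{defi}

Consider an elementary ray. Over an invariant affine chart $\CC^b$ of
$B$, a neighbourhood of $E$ is the quotient
\begin{equation}\label{eq:chart}
  \big\{(\mathbf x,\mathbf y,\mathbf z)\in
  \CC^{s+1}\times\CC^t\times\CC^b\ \big|\ \mathbf x\neq0\big\}\Big/\CC^*
\end{equation}
for the weights $(1,-1,0)$, and $E$ is given by $\mathbf y=0$.
Replacing the condition $\mathbf x\neq0$ by $\mathbf y\neq0$ gives a
smooth projective toric variety $Y'$. It is the contraction of the ray
if $t=1$, and its flip if $t\geq2$. The locus $E$ is replaced by the
$\PP^{t-1}$-bundle $E^+=\{\mathbf x=0\}$ over $B$.

The blow-up of $Y$ along $E$ coincides with the blow-up of $Y'$ along
$E^+$, and its exceptional divisor is $\tilde E=E\times_BE^+$. Let
$L_j'$ be the push-forward of $L_j$. Omitting pull-backs from the
notation, on the common blow-up we have
\begin{equation}\label{eq:pullback}
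  L_j'=L_j+\tilde E\ ,\qquad
  K_Y+H=K_{Y'}+H'+(s+1-t-k)\tilde E\ .
\end{equation}
The last coefficient is positive, so \eqref{eq:V} holds on $Y$ if and
only if it holds on $Y'$.

\begin{defi}
  A {\em reduction} of $(Y;L_1,\dots,L_c)$ is the result
  $(Y';L_1',\dots,L_c')$ of a sequence of such modifications along
  elementary rays, in which the locus of each ray is disjoint from the
  loci $E^+$ created by the previous steps. We denote by
  $\Sigma\subset Y'$ the union of all the $E^+$.
\end{defi}

The loci of the rays involved are pairwise disjoint invariant
subvarieties of $Y$, so the number of steps is bounded. Moreover,
$Y'\setminus\Sigma$ is an invariant open subset of $Y$.

Next we follow a complete intersection through one step.

\begin{lemma}\label{lemma:flip}
  Let $X\subset Y$ be the zero scheme of sections $f_j$ of the $L_j$,
  smooth of codimension $c$, and let $Y'$ be the modification along an
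  elementary ray. Then the corresponding sections of the $L_j'$ cut
  out a smooth subvariety $X'\subset Y'$ of codimension $c$ which
  contains $E^+$. Moreover, $X$ meets $E$ transversally in a
  $\PP^{s-c}$-bundle over $B$, and the blow-up of $X$ along $X\cap E$
  coincides with the blow-up of $X'$ along $E^+$.
\end{lemma}
\begin{proof}
  In the chart \eqref{eq:chart} each $f_j$ is a polynomial of weight
  one. Hence
  $$f_j=\sum_i\varphi_{ij}(\mathbf z)\,\mathbf x_i+
  \sum_h\mathbf y_h\,g_{hj}(\mathbf x,\mathbf y,\mathbf z)\ ,$$
  where $g_{hj}$ lies in the square of the ideal $(\mathbf x)$, and
  $g_{hj}(\mathbf x,0,\mathbf z)$ is a quadratic form in $\mathbf x$.

  We claim that the matrix $\varphi(\mathbf z)$ has rank $c$
  everywhere. Suppose that $\sum_jp_j\varphi_{ij}(\mathbf z)=0$ for
  all $i$, with $p\neq0$. The condition $(\mathbf x,0,\mathbf z)\in X$
  then consists of at most $c-1$ linear equations in $\mathbf x$. The
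  vanishing of $d(\sum_jp_jf_j)$ at this point consists of $b$ further
  linear equations and $t$ quadratic ones. By \eqref{eq:dim} and the
  inequality $s\geq k+1$,
  $$c-1+b+t=c-1+n-s\leq 2k+1-s\leq s\ .$$
  So these equations have a solution in $\PP^s$, contradicting the
  smoothness of $X$.

  The claim gives the assertion about $X\cap E$. All the $f_j$ vanish
  on $E^+$, and there
  $df_j=\sum_i\varphi_{ij}\,d\mathbf x_i$. Thus $X'$ is smooth of
  codimension $c$ along $E^+$; elsewhere it is isomorphic to
  $X\setminus E$. Both blow-ups are the closure of $X\setminus E$ in
  the common blow-up of $Y$ and $Y'$.
\end{proof}

\section{Getting information from Hodge numbers}\label{sect:hodge}

The tool here is the classical expansion of a period over a vanishing
cycle \cite{agv}, applied to forms with poles of higher order as in
\cite{griffiths}.

\begin{proof}[Proof of Proposition~\ref{prop:hodge}]
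  Let $\omega$ be a nonzero section of $K_W+dL$, and embed $W$ by
  $|L|$. The image is not a linear space, since $d\leq N$. If its dual
  variety had codimension $\delta+1\geq2$, then $W$ would be covered
  by lines of anticanonical degree $(N+\delta+2)/2>d$ \cite{ein}, and
  $\omega$ would vanish on all of them. So the dual variety is a
  hypersurface, and a general tangent hyperplane section has an
  ordinary double point at its point of tangency \cite{katz}.

  We may therefore choose $f\in\HH^0(W,L)$ with an ordinary double
  point at a point $p$ where $\omega(p)\neq0$. Let $g\in\HH^0(W,L)$ be
  general. The divisor $D_\lambda=\{f=\lambda g\}$ is smooth for all
  small $\lambda\neq0$. In suitable holomorphic coordinates $u$
  centered at $p$,
  $$\frac fg=F(u)=u_1^2+\dots+u_N^2\ ,\qquad
  \Omega_\lambda:=\frac{\omega}{(f-\lambda g)^d}
  =\frac{h(u)\,du}{(F(u)-\lambda)^d}\ ,$$
  with $h$ holomorphic and $h(0)\neq0$.

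  For small $\lambda>0$, let $\gamma\subset W\setminus D_\lambda$ be
  the tube over the sphere
  $\{u\in\RR^N\,|\,F(u)=\lambda\}\subset D_\lambda$. The residue
  formula gives
  $$\int_\gamma\frac{h(u)\,du}{F(u)-\lambda}
  =\pm\pi i\,\lambda^{N/2-1}\int_{S^{N-1}}h(\sqrt\lambda\,w)\,dw
  =\lambda^{N/2-1}(c_0+c_1\lambda+\cdots)\ ,$$
  with $c_0\neq0$. The cycle $\gamma$ can be kept fixed under small
  changes of $\lambda$. Differentiating $d-1$ times, we get
  $$(d-1)!\int_\gamma\Omega_\lambda
  =c_0\prod_{i=1}^{d-1}\Big(\frac N2-i\Big)\,\lambda^{N/2-d}
  +O(\lambda^{N/2-d+1})\ .$$
  The product is nonzero because $d\leq N/2$. Hence, for small
  $\lambda$, the residue of $\Omega_\lambda$ is a nonzero class in
  $\HH^{N-1}(D_\lambda,\CC)$.

  Along a smooth divisor, the residue of a top degree form with a pole
  of order at most $d$ belongs to the step $F^{N-d}$ of the Hodge
  filtration \cite{griffiths}, \cite[II.3.13]{deligne}. Since
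  $N-d>(N-1)/2$, the statement holds for $D_\lambda$. All the smooth
  members of $|L|$ have the same Hodge numbers.
\end{proof}

The Cayley trick extends this to several equations. Our projective
bundles parameterize one-dimensional quotients.

\begin{lemma}\label{lemma:cayley}
  If an ample toric complete intersection satisfies {\rm(c)}, then
  \eqref{eq:V} holds.
\end{lemma}
\begin{proof}
  Put $\Ee=\bigoplus_j\Oo(L_j)$ and $W=\PP(\Ee)$. This is a smooth
  toric variety of dimension $N=m+2c-1\geq2k$. Its tautological
  divisor $L$ is ample, hence very ample. The section
  $(f_1,\dots,f_c)$ defines a smooth divisor $D\in|L|$, with
  $$[D]=[Y][\PP^{c-2}]+\LL^{c-1}[X]\ .$$
  Taking Hodge--Deligne polynomials, we see that $h^{p,q}(D)=0$ for
  $p\neq q$. By Proposition~\ref{prop:hodge},
  $$0=\HH^0(W,K_W+kL)
  =\HH^0\big(Y,\Oo(K_Y)\otimes\det\Ee\otimes\Sym^e\Ee\big)\ ,$$
  which is \eqref{eq:V}.
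\end{proof}

\section{Exceptional objects in the Derived
  Category}\label{sect:exceptional}

We write $\Dd(V)$ for the bounded derived category of coherent sheaves
on $V$. A {\em complete exceptional set} is a sequence of objects
$(F_0,\dots,F_r)$ which generates $\Dd(V)$ and satisfies
$\operatorname{RHom}(F_i,F_i)=\CC$ for all $i$ and
$\operatorname{RHom}(F_i,F_j)=0$ for $i>j$. If every component of a
semiorthogonal decomposition has such a set, then so does the whole
category.

It is convenient to treat the two sides of the conjecture together.

\begin{defi}
  A smooth projective variety $V$ is {\em good} if it is rational,
  $\Dd(V)$ has a complete exceptional set, and $\LL^i[V]\in\ZZ[\LL]$
  for some $i\geq0$.
\end{defi}

Smooth projective toric varieties \cite{kawamata}, smooth quadrics
\cite{kapranov} and rational surfaces \cite{orlov} are good. We need
three more constructions.

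\begin{lemma}\label{lemma:good-flip}
  In the situation of lemma~\ref{lemma:flip}, if $X'$ is good then $X$
  is good.
\end{lemma}
\begin{proof}
  The normal bundle of $X\cap E$ in $X$ is the tensor product of
  $\Oo(-1)$ and a bundle of rank $t$ pulled back from $B$. Thus
  $X\dashrightarrow X'$ is a smooth blow-down if $t=1$ and a standard
  flip otherwise, and it replaces $\PP^{s-c}$ by $\PP^{t-1}$. Note
  that $s+1-c-t>0$. By \cite{orlov} in the first case and by
  \cite{bfr} in the second, $\Dd(X)$ has a semiorthogonal
  decomposition into $\Dd(X')$ and $s+1-c-t$ copies of $\Dd(B)$.
  Moreover,
  $$[X]=[X']+[B]\big([\PP^{s-c}]-[\PP^{t-1}]\big)\ .$$
  Since $B$ is toric, the lemma follows.
\end{proof}

\begin{lemma}\label{lemma:good-linear}
  Let $\varphi:\Ff\to\Ee$ be a map of vector bundles on a smooth
  projective toric variety $B$, with $r=\rk\Ee-\rk\Ff\geq1$. Suppose
  that $X=\PP(\coker\varphi)\subset\PP(\Ee)$ is smooth of codimension
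  $\rk\Ff$. Then $Z=\PP(\coker\varphi^\vee)$ is empty or smooth of
  dimension $\dim B-r-1$. If all the components of $Z$ are good, then
  $X$ is good.
\end{lemma}
\begin{proof}
  The equations of $X$ fail to be transverse somewhere over a point of
  $B$ exactly when there are nonzero vectors $v$ of $\Ee^\vee$ and $p$
  of $\Ff$ at this point such that
  $$v\circ\varphi=0\ ,\qquad\varphi(p)=0\ ,\qquad
  v\big(d\varphi(p)\big)=0\ .$$
  This condition is symmetric in $\varphi$ and $\varphi^\vee$, which
  proves the first assertion.

  In particular $\varphi$ is generically injective. The variety $X$ is
  connected, and hence birational to $B\times\PP^{r-1}$. Since $X$ and
  $Z$ have the expected dimensions, the projectivization formula of
  Jiang and Leung \cite{jl} gives a semiorthogonal decomposition of
  $\Dd(X)$ into $\Dd(Z)$ and $r$ copies of $\Dd(B)$. Stratifying $B$
  by the rank of $\varphi$, we find $[X]=[B][\PP^{r-1}]+\LL^r[Z]$.
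\end{proof}

\begin{lemma}\label{lemma:good-quadric}
  Let $X$ be smooth projective of even dimension $m\geq2$. If $X$ is a
  flat quadric fibration over $\PP^1$, or a complete intersection of
  two quadrics, then $X$ is good.
\end{lemma}
\begin{proof}
  In the first case, the smoothness of $X$ implies that the singular
  fibers have corank one and that the discriminant has simple zeros.
  By \cite[Theorem~4.2]{kuznetsov-quadrics}, $\Dd(X)$ decomposes into
  $m-1$ copies of $\Dd(\PP^1)$ and the category $\Dd(\PP^1,\Bb_0)$ of
  modules over the even Clifford algebra. The quadratic form has odd
  rank $m+1$, so $\Bb_0$-modules are the same as modules over an
  Azumaya algebra on the square root stack of $\PP^1$ along the
  discriminant \cite[\S3.6]{kuznetsov-quadrics}. The Brauer group of
  this stack injects into that of $\CC(\PP^1)$, which vanishes by
  Tsen's theorem. So $\Dd(\PP^1,\Bb_0)$ is the derived category of a
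  weighted projective line, and it has a complete exceptional set
  \cite{gl}.

  By Tsen's theorem again, the generic fiber is the split quadric of
  dimension $m-1$. Hence the fibration is trivial over a dense open
  subset of $\PP^1$, and $X$ is rational. The remaining fibers are
  finitely many complex quadrics, so $[X]\in\ZZ[\LL]$.

  In the second case, the blow-up of $\PP^{m+2}$ along $X$ is a
  quadric fibration of the kind just considered. Its class is
  $[\PP^{m+2}]+\LL[X]$, so $\LL[X]\in\ZZ[\LL]$. The category $\Dd(X)$
  decomposes into the category $\Dd(\PP^1,\Bb_0)$ of this fibration
  and $m-1$ line bundles \cite[Theorem~5.5]{kuznetsov-quadrics}.
  Projection from a line of $X$ shows that $X$ is rational.
\end{proof}

\begin{rem}
  Ampleness cannot be dropped from Theorem~\ref{thm:main}. A general
  intersection of divisors of degrees $(2,0,1)$ and $(0,2,1)$ in
  $(\PP^2)^3$ is the blow-up of $\PP^2\times\PP^2$ along an Enriques
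  surface (see \cite{kuznetsov-enriques}). It satisfies (c). It does
  not satisfy (b), because its Grothendieck group has torsion. By
  \eqref{eq:additive} it does not satisfy (a) either, since the
  quantum product of an Enriques surface is the cup product.
\end{rem}

\section{Proofs of the main results}

From now on the $L_j$ are ample on $Y$. For an extremal ray of a
reduction $Y'$ we use the notation of section~\ref{sect:rays}, with
$\ell_j=L_j'.C$. The classification rests on lemmas
\ref{lemma:degrees} and~\ref{lemma:birational}, which are proved at
the end of this section.

\begin{proof}[Proof of Theorem~\ref{thm:class}]
  Each entry of table~\ref{tab:types} satisfies \eqref{eq:V}. For type
  II, the space in question is $\HH^0(\PP^{k+2},\Oo(-1))=0$. For the
  other types, every $K_{Y'}+H'$ has negative degree on the lines in
  the fibers. Condition \eqref{eq:V} is invariant under reduction, so
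  one implication follows.

  Conversely, assume \eqref{eq:V}, and suppose that
  $(Y;L_1,\dots,L_c)$ is not of type II. Choose a reduction $Y'$ with
  the largest possible number of steps. By
  lemma~\ref{lemma:birational}, $Y'$ has no long birational ray. A nef
  divisor on a projective toric variety is base point free, so no
  $K_{Y'}+H'$ is nef. Thus for each admissible $H'$ there is a
  projective bundle structure $Y'\to B$ whose fibers $\PP^s$ satisfy
  $s\geq H'.C$. By lemma~\ref{lemma:degrees}, all the $\ell_j$ are
  positive.

  Suppose that some long ray has $\ell_1=\dots=\ell_c=1$. Then
  $s\geq k$, and $Y'$ is of type I. In this case
  lemma~\ref{lemma:degrees} shows also that $\Sigma$ is empty, that
  is, $Y'=Y$.

  Otherwise every long ray has $s\geq k+1$. The fiber dimensions of
  two distinct projective bundle structures add up to at most
  $n\leq2k+1$, because each projection is finite on the fibers of the
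  other. So there is only one long ray, and it satisfies $s\geq H'.C$
  for {\em all} admissible $H'$. Order the divisors so that
  $\ell_1\leq\dots\leq\ell_c$; then $\ell_c\geq2$ and
  $s\geq\sum_j\ell_j+e\ell_c$. Since $s=c+m-b$, we obtain
  $$b+\sum_j(\ell_j-1)+e(\ell_c-2)\leq m-2e\ .$$
  The right hand side is $1$ if $m$ is odd and $2$ if $m$ is even. The
  solutions of this inequality are exactly the types III, IV, V and
  VI.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  We recalled in section~2 that each of (a) and (b) implies (c), and
  (c) implies (d) by lemma~\ref{lemma:cayley}. In view of
  Proposition~\ref{prop:criterion}, it remains to show that $X$ is
  good if (d) holds.

  Take a reduction $Y'$ as in Theorem~\ref{thm:class}. By lemmas
  \ref{lemma:flip} and~\ref{lemma:good-flip}, the transform $X'$ of
  $X$ is a smooth connected complete intersection in $Y'$, and it is
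  enough to prove that $X'$ is good.

  In types I and II the equations are linear on the fibers, so
  lemma~\ref{lemma:good-linear} applies with $r=s+1-c\geq1$. In type
  I, \eqref{eq:dim} and the inequality $s\geq k$ give
  $$\dim B-r-1=n-2s+c-2\leq0\ ,$$
  so $Z$ is a finite set, possibly empty. In type II, $Z$ is a smooth
  intersection of a cubic and $k-1$ hyperplanes in $\PP^{k+2}$, that
  is, a cubic surface. In both cases $X'$ is good.

  In type IV, $X'$ is irreducible and meets every fiber of
  $Y'\to\PP^1$, so all its fibers have dimension $m-1$. Hence on each
  fiber the $c-1$ linear equations are independent, and the quadratic
  one does not vanish identically on their common zero set. Thus $X'$
  is a flat quadric fibration. This case and type V are covered by
  lemma~\ref{lemma:good-quadric}. In types III and VI, $X'$ is a
  quadric or a cubic surface.
\end{proof}

\begin{eg}
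  Let $Y$ be a product of at least two projective spaces. It has no
  birational ray, so only types I and IV occur. The conditions of
  Theorem~\ref{thm:main} hold exactly when $Y=\PP^s\times B$ for one
  of the factors $\PP^s$, and one of the following happens:
  \begin{itemize}
  \item all the equations are linear on $\PP^s$, and
    $\dim B\leq s-c+2$;
  \item $B=\PP^1$, $m$ is even, one equation is quadratic on $\PP^s$
    and the others are linear on $\PP^s$.
  \end{itemize}
  The degrees along $B$ are arbitrary. The first case contains the
  Fano threefolds $M^2_{24}$, $M^2_{27}$, $M^2_{32}$ and $M^3_{17}$ of
  \cite{ciolli}.
\end{eg}

The first of the two remaining lemmas shows that the loss of ampleness
in a reduction is not visible on long rays.

\begin{lemma}\label{lemma:degrees}
  A long ray of a reduction $Y'$ has $\ell_j\geq1$ for all $j$. If its
  locus meets $\Sigma$, then $\ell_j\geq2$ for all $j$.
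\end{lemma}
\begin{proof}
  Choose the line $C$ spanning the ray to be invariant. If the locus
  meets $\Sigma$, the intersection contains a fixed point, and we
  choose $C$ through this point. On the common blow-up $\tilde Y$ of
  $Y$ and $Y'$, the difference $L_j'-L_j$ is the sum of the
  exceptional divisors, by \eqref{eq:pullback}.

  Suppose first that $C\not\subset\Sigma$. Its strict transform in
  $\tilde Y$ is not contracted in $Y$, so $L_j$ has positive degree on
  it. It meets the exceptional divisors properly, and it does meet
  them if $C$ meets $\Sigma$. Both assertions follow.

  Suppose now that $C$ lies in a component $E^+$ of $\Sigma$. In the
  rest of the proof the symbols $s,t,x_i,E,B$ refer to the elementary
  ray which created $E^+$. A line in a fiber of $E^+\to B$ has degree
  $s+1-t-k>0$ with respect to every $K_{Y'}+H'$. Hence $C$ is not
  contained in a fiber, and it maps isomorphically onto an invariant
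  curve of $B$. Put
  $$\mu=\max_i\ D_{x_i}.C\ ,$$
  and choose an index $i$ which attains the maximum.

  Let $C_i\subset E$ be the invariant curve which lies over the same
  curve of $B$ and is disjoint from $D_{x_i}$. The pair $(C_i,C)$
  defines a curve $\tilde C\subset\tilde E=E\times_BE^+$. The
  pull-back of $D_{x_i}$ from $Y'$ is the sum of $\tilde E$ and of a
  divisor disjoint from $\tilde C$. Therefore $\tilde E.\tilde C=\mu$,
  and
  $$\ell_j=L_j.C_i+\mu\geq1+\mu\qquad\text{for all }j\ .$$
  It remains to exclude $\mu\leq0$.

  Exactly $n+1$ invariant divisors meet $C$. Among them are the $s+1$
  divisors $D_{x_i}$. Each of the other $n-s$ has degree at most $1$
  on $C$, because $C$ is the line of an extremal ray. We have
  $s\geq k+1$, and so $n-s\leq k$ by \eqref{eq:dim}. If $\mu\leq0$,
  then for every admissible $H'$
  $$-K_{Y'}.C\leq(s+1)\mu+k\leq k(1+\mu)\leq H'.C\ ,$$
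  and the ray is not long.
\end{proof}

The second lemma shows that singular varieties never have to be
considered.

\begin{lemma}\label{lemma:birational}
  Assume \eqref{eq:V}, and suppose that $(Y;L_1,\dots,L_c)$ is not of
  type II. Then every long birational ray of a reduction $Y'$ is
  elementary, and its locus is disjoint from $\Sigma$.
\end{lemma}
\begin{proof}
  Write the ray as in \eqref{eq:relation}, with
  $\ell_1\leq\dots\leq\ell_c$ and $a_1=\max_ha_h$. If $\ell_1\geq2$,
  then \eqref{eq:long} gives $s\geq2k+1\geq n$, which is impossible
  for a birational ray. By lemma~\ref{lemma:degrees}, it follows that
  $\ell_1=1$ and that the locus $E$ is disjoint from $\Sigma$. So an
  invariant neighbourhood of $E$ lies in $Y$, and we can use the
  polytopes $\Delta_j$.

  If $A=1$ and all the $\ell_j$ are equal to $1$, the ray is
  elementary. We assume the contrary. Then \eqref{eq:long} gives
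  $s\geq k+2$, and by \eqref{eq:dim} the integer
  $$w=k-1-b-t=k-1-(n-s)$$
  is nonnegative.

  Choose an invariant fiber of $E\to B$. Its fixed points
  $v_0,\dots,v_s$ correspond to the cones spanned by all the $x$'s
  except $x_i$, by all the $y_h$, and by certain further generators
  $z_1,\dots,z_b$. Let $\xi_1,\dots,\xi_s$, $\eta_1,\dots,\eta_t$,
  $\zeta_1,\dots,\zeta_b$ be the basis dual to the generators of the
  cone of $v_0$. Put $\xi_0=0$, and let $\sigma$ be the simplex with
  vertices $\xi_0,\dots,\xi_s$.

  Translate each $\Delta_j$ so that its vertex at $v_0$ is the origin.
  By \eqref{eq:relation}, its vertex at $v_i$ is $\ell_j\xi_i$, and
  the primitive edge vectors at this vertex include $\zeta_g$ and
  $\eta_h+a_h\xi_i$ for all $g$ and $h$. Every edge has lattice length
  at least one, so by convexity
  \begin{equation}\label{eq:simplices}
    \ell_j\sigma\subset\Delta_j\ ,\qquad
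    \zeta_g+\ell_j\sigma\subset\Delta_j\ ,\qquad
    \eta_h+(\ell_j+a_h)\sigma\subset\Delta_j\ .
  \end{equation}

  The polytope $\Gamma=\Delta_2+\dots+\Delta_c+e\Delta_c$ has
  $k-1=b+t+w$ summands. In each summand we choose one of the simplices
  \eqref{eq:simplices}, using every $\zeta_g$ once, every $\eta_h$
  once, and $\eta_1$ in the $w$ remaining summands. We find
  $$\sum_g\zeta_g+\sum_h\eta_h+w\eta_1+T\sigma\subset\Gamma\ ,
  \qquad T=k-1+\varepsilon+A+wa_1\ ,$$
  where $\varepsilon=\sum_j(\ell_j-1)+e(\ell_c-1)\geq0$.

  Suppose that $T\geq s$. Then $\xi_1+\dots+\xi_s\in T\sigma$, so
  $\Gamma$ contains a lattice point $u$ with all its coordinates
  positive. The point $u=0+u$ is interior to $\Delta_1+\Gamma$.
  Indeed, it satisfies strictly the inequalities of the $n$ facets
  through the origin. It satisfies the other facet inequalities
  strictly because the vertex $0$ of $\Delta_1$ does. This contradicts
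  \eqref{eq:V}.

  Hence $T\leq s-1=n-k+w$. Together with \eqref{eq:dim}, this gives
  \begin{equation}\label{eq:key}
    c+\varepsilon+A+w(a_1-1)\leq3\ ,
  \end{equation}
  and equality is possible only if $n=2k+2-c$. Our assumption says
  that $\varepsilon+A\geq2$. Therefore $c=1$, and so $\varepsilon=0$,
  $A=2$, $w(a_1-1)=0$ and $n=2k+1$. If $a_1=1$, the ray is elementary.
  The only other possibility is
  $$t=1\ ,\qquad a_1=2\ ,\qquad b=k-2\ ,\qquad s=k+2\ .$$

  We show that in this case $(Y;L_1)$ is of type II. By
  \eqref{eq:simplices}, $\Delta_1$ contains the convex hull $\Pi$ of
  $\sigma$, of the $\zeta_g+\sigma$ and of $\eta_1+3\sigma$. This is
  the $n$-dimensional polytope of type II. The lattice points of
  $k\Pi$ correspond, through their lattice distances from the facets,
  to the nonnegative integer solutions of
  $$\bar x_0+\dots+\bar x_{k+2}=k+2\bar y\ ,\qquad
  \bar y+\bar z_0+\dots+\bar z_{k-2}=k\ .$$

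  Each facet $\bar x_i=0$ has a lattice point in its relative
  interior: take all the other coordinates equal to $1$. So does each
  facet $\bar z_g=0$: take $\bar y=\bar x_0=2$ and all the other
  coordinates equal to $1$. By \eqref{eq:V}, these points lie on the
  boundary of $k\Delta_1$. A supporting hyperplane of $k\Delta_1$ at
  such a point also supports $k\Pi$, so it is the hyperplane of the
  facet in question. Thus all these facet inequalities of $\Pi$ hold
  on $\Delta_1$. The last one, $\bar y\geq0$, holds on $\Delta_1$
  because $y_1$ is a generator of the cone of $v_0$. Hence
  $\Delta_1=\Pi$, contrary to the hypothesis.
\end{proof}

\endgroup

\begin{table}[h]
  \centering
  \caption{The reductions of Theorem~\ref{thm:class}. The third column
    gives, up to order, the degrees of the $L_j'$ on a line in a fiber
    of $Y'$, or on a line of $Y'$ when $Y'=\PP^n$. The variety $Z$ is
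    defined in lemma~\ref{lemma:good-linear}.}
  \label{tab:types}
  \bigskip
  \renewcommand{\arraystretch}{1.3}
  \begin{tabular}{l|>{\raggedright\arraybackslash}p{5.2cm}l>{\raggedright\arraybackslash}p{3.2cm}}
    Type & $Y'$ & Degrees & $X'$\\\hline
    I & a $\PP^s$-bundle over a smooth toric variety, with $s\geq k$
      & $1,\dots,1$ & $\PP(\coker\varphi)$, with $Z$ finite\\
    II & $\PP\big(\Oo(3)\oplus\Oo(1)^{\oplus(k-1)}\big)$ over
         $\PP^{k+2}$, with $c=1$, $k\geq2$ and $L_1'$ tautological
      & $1$ & $\PP(\coker\varphi)$, with $Z$ a cubic surface\\\hline
    III & $\PP^n$ & $1,\dots,1,2$ & a quadric\\
    IV & a $\PP^{n-1}$-bundle over $\PP^1$, with $m$ even
      & $1,\dots,1,2$ & a quadric fibration\\
    V & $\PP^n$, with $m$ even & $1,\dots,1,2,2$
      & an intersection of two quadrics\\
    VI & $\PP^n$, with $m=2$ & $1,\dots,1,3$ & a cubic surface
  \end{tabular}
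\end{table}

\end{document}
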